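\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}
\newcommand{\convd}{\stackrel{\rm d}{\rightarrow}}
\newcommand{\convp}{\stackrel{p}{\rightarrow}}

\title{Maxima of long-range dependent moving averages:\\ limit laws and domains of attraction for arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all limit laws of the sample maximum of a linear process with regularly varying coefficients, which need not be summable. The innovations are only required to be centered and to have a moment that makes the process well defined. The maximum is always asymptotically distributed as that of some i.i.d. sequence, and the Weibull limit never occurs. The Fr\'echet limit occurs if and only if the largest contribution of a single innovation has a regularly varying tail. Under mild conditions on the coefficients, the Gumbel limit occurs if and only if the marginal distribution is in the Gumbel domain of attraction. The extremal index is then $1$, except that for positive coefficients it is reduced by the mass of the innovation law at its right endpoint. This extends Berman's theorem from Gaussian to general linear processes and answers a question of Kulik. The proofs rest on two inequalities that need no regularity of the innovation law: an anti-concentration bound for maxima of linear forms, and a substitute for the normal comparison lemma.
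\end{abstract}

\noindent{\bf Running title:} Maxima of LRD moving averages

\section{Introduction}
We study the moving average
\begin{equation}\label{model}
X_i=\sum_{k=0}^{\infty}c_k\epsilon_{i-k},\qquad i\in\Z,
\end{equation}
driven by i.i.d. non-degenerate random variables $\epsilon_i$ with mean zero. Our standing assumption is that
\begin{equation}\label{standing}
c_k\sim k^{-\beta}L_0(k)\quad\mbox{and}\quad \E|\epsilon_0|^p<\infty\quad\mbox{for some } p\in(1,2] \mbox{ with } p\beta>1,
\end{equation}
where $L_0$ is positive and slowly varying. The series then converges almost surely and in $L^p$. The main case is $p=2$, $\beta\in(1/2,1)$. This is the usual model of long range dependence (LRD) with finite variance, and it contains the fractional ARIMA processes. We write $F$ for the distribution function of $X_0$. Our subject is the limiting distribution of
$$
M_n=\max(X_1,\ldots,X_n).
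$$

Kulik \cite{Kulik} proved asymptotic normality for the sum of the $k_n$ largest observations in the LRD model, when $k_n$ is a sufficiently large power of $n$ and $F$ is attracted to the Fr\'echet or the Gumbel law. He noted that his method, based on the reduction principle for empirical processes, does not reach the maximum, and he stated the behavior of $M_n$ as an open problem. The recent reduction principle of Scheffel, Oesting and Stupfler \cite{SOS} likewise concerns thresholds far below $M_n$.

The answer is known for two kinds of innovations. If they are Gaussian, then $M_n$ behaves as in the i.i.d. case, by Berman's theorem \cite{Berman}. If they have balanced regularly varying tails, then $M_n$ is produced by one large innovation; see \cite{Rootzen78,DR85}, and \cite{Fasen,KS} for treatments that allow long memory. For other laws, the results we know of need summable coefficients and a specific shape of the tail. Rootz\'en \cite{Rootzen86} treated smooth tails of the form $x^{a}\exp(-x^b)$, Davis and Resnick \cite{DR88} convolution equivalent tails, and Kl\"uppelberg and Lindner \cite{KL} a class of light-tailed densities. The general theory of stationary sequences \cite{LLR,OBrien,DJL} starts from asymptotic independence of distant maxima, which under LRD is the very point in question. For other LRD processes, long memory does change the growth of the maximum, and even the type of its limit \cite{Sam,SW}.

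We treat all innovation laws at once. They may be bounded, discrete or asymmetric, and their tails may oscillate. The first finding is that
\begin{itemize}
\item the extremal types theorem holds for every process (\ref{model})--(\ref{standing}), and only the Fr\'echet and Gumbel types appear (Theorem \ref{thm-types}).
\end{itemize}
It remains to describe the two domains of attraction. It turns out that
\begin{itemize}
\item the Fr\'echet limit is decided by the tail of $\sup_k c_k\epsilon_0$ (Theorem \ref{thm-frechet});
\item under mild conditions on the coefficients, the Gumbel limit is decided by $F$ alone, exactly as for independent observations (Theorem \ref{thm-gumbel}).
\end{itemize}
Both criteria are necessary and sufficient. As far as we know, the second is new even for summable coefficients. We also compute the extremal index in the Gumbel case. For continuous innovations it equals $1$, so that long memory, which governs the extreme sums of \cite{Kulik}, leaves no trace in any fixed number of upper order statistics. Atoms can change this. For example, a fractional ARIMA$(0,d,0)$ process with symmetric $\pm1$ innovations has extremal index $1/2$ for every $d\in(0,1/2)$.

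In this generality the tail of $F$ cannot be computed, and we use two inequalities instead. The first (Proposition \ref{prop-anti}) shows that $M_n$ cannot concentrate on an interval of length $n^{-\eta}$. The remote past moves $M_n$ by less than such a length, so it can be discarded. The second (Proposition \ref{prop-joint}) plays the role of the normal comparison lemma. In the Gumbel domain it reads
$$
P(X_0>u,X_j>u)\le C\,P(X_0>u)\bigl(P(X_0>u)+j^{-2}\bigr).
$$

We use the following conventions. For a distribution function $G$ we put $\bG=1-G$. The right endpoints of the laws of $X_0$ and $\epsilon_0$ are $x_F\le\infty$ and $x_\epsilon\le\infty$. The Fr\'echet and Gumbel laws are $\Phi_\alpha$ and $\Lambda$, and $MDA$ stands for the maximum domain of attraction. We drop the time index when only the distribution matters. The letters $C$ and $c$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$ near the limit under consideration. Finally, $x_+=\max(x,0)$, $x_-=(-x)_+$, and $[x]$ is the integer part.

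\section{Statement of results}
Assumption (\ref{standing}) is in force throughout. We say that $M_n$ is \emph{attracted} to a non-degenerate law if $(M_n-b_n)/a_n$ converges to it for some $a_n>0$ and $b_n\in\R$.

\begin{thm}\label{thm-types}
There is a distribution function $G$, with right endpoint $x_F$ and $G(x_F-)=1$, such that
\begin{equation}\label{phantom}
\sup_{x\in\R}|P(M_n\le x)-G^n(x)|\to0 .
\end{equation}
Every law to which $M_n$ is attracted is of Fr\'echet or Gumbel type.
\end{thm}

In the terminology of O'Brien \cite{OBrien}, $G$ is a phantom distribution function. By (\ref{phantom}), $M_n$ is attracted to a law precisely when $G$ is in its maximum domain of attraction.

Let $c_+=\max_kc_k$ and $c_-=\max_k(c_k)_-$. The largest contribution that $\epsilon_i$ makes to the process is
$$
V_i=\sup_kc_k\epsilon_i=c_+(\epsilon_i)_++c_-(\epsilon_i)_- .
$$
Let $F_V$ be its distribution function.

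\begin{thm}\label{thm-frechet}
The maximum $M_n$ is attracted to $\Phi_\alpha$ if and only if $\bF_V$ is regularly varying with index $-\alpha$. In that case $M_n/b_n\convd\Phi_\alpha$ whenever $n\bF_V(b_n)\to1$.
\end{thm}

For the Gumbel law we begin with a statement that holds for all coefficients. Put
$$
\theta_m(u)=P(X_1\le u,\ldots,X_m\le u\mid X_0>u).
$$

\begin{thm}\label{thm-local}
Suppose that $F\in MDA(\Lambda)$ or that $M_n$ is attracted to $\Lambda$. Then $\bG(u)\asymp\bF(u)$ as $u\uparrow x_F$. Moreover, for all $u$ close to $x_F$ and all $j\ge1$,
\begin{equation}\label{comparison}
P(X_0>u,X_j>u)\le C\bF(u)\bigl(\bF(u)+j^{-2}\bigr),
\end{equation}
and for all $m\ge1$,
\begin{equation}\label{runs}
\limsup_{u\uparrow x_F}\left|\frac{\bG(u)}{\bF(u)}-\theta_m(u)\right|\le \frac Cm .
\end{equation}
\end{thm}

To identify the limit of $\bG/\bF$, define
$$
\theta=\begin{cases}1-P(\epsilon=x_\epsilon),&\mbox{if $c_k>0$ for all $k\ge0$},\\ 1,&\mbox{otherwise},\end{cases}
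$$
and consider the following conditions.
\begin{itemize}
\item[(C1)] No $c_k$, $k\ge0$, is zero. The finitely many coefficients that are either negative or at least as large as the first positive coefficient are pairwise distinct.
\item[(C2)] If $\theta<1$, then $c_k$ is eventually non-increasing.
\end{itemize}
Both hold if $c_0>c_1\ge c_2\ge\cdots$, as for the fractional ARIMA$(0,d,0)$ process with $d>0$. If $\epsilon$ has a density, as in \cite{Kulik}, or is unbounded above, then $\theta=1$ and (C2) is void. Our main result is the following.

\begin{thm}\label{thm-gumbel}
Assume {\rm(C1)} and {\rm(C2)}. Then $M_n$ is attracted to $\Lambda$ if and only if $F\in MDA(\Lambda)$. If $a_n>0$ and $b_n$ are such that $F^n(a_nx+b_n)\to\Lambda(x)$, then
$$
P(M_n\le a_nx+b_n)\to\exp(-\theta e^{-x}),\qquad x\in\R .
$$
\end{thm}

The criterion can be verified for very different innovation laws.

\begin{cor}\label{cor-examples}
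Assume {\rm(C1)} and {\rm(C2)}. Then $F\in MDA(\Lambda)$, and so the limit in Theorem {\rm\ref{thm-gumbel}} holds, in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\epsilon$ has a log-concave density;
\item[\rm(b)] $\epsilon$ takes finitely many values;
\item[\rm(c)] all $c_k$ are positive, and the law of $\epsilon$ is subexponential and belongs to $MDA(\Lambda)$.
\end{itemize}
In case {\rm(c)} we have $\bF(x)\sim P(c_+\epsilon>x)$.
\end{cor}

We return to the extreme sums of \cite{Kulik}. Let $Q_Y$ be the quantile function of a law in any maximum domain of attraction. Thus, for some $\gamma\in\R$, $a_n^*>0$ and $b_n^*$,
\begin{equation}\label{quantile}
\frac{Q_Y(1-x/n)-b_n^*}{a_n^*}\to\frac{x^{-\gamma}-1}{\gamma},\qquad x>0,
\end{equation}
where the limit is $-\log x$ if $\gamma=0$. Put $Y_i=Q_Y(F(X_i))$, and let $Y_{1:n}\le\cdots\le Y_{n:n}$ be the order statistics. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$.

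\begin{cor}\label{cor-sums}
Assume {\rm(C1)}, $\theta=1$ and $F^n(a_nx+b_n)\to\Lambda(x)$. Then $\sum_{i=1}^n\delta_{(X_i-b_n)/a_n}$ converges in distribution on $(-\infty,\infty]$ to a Poisson process with intensity $e^{-x}dx$. For every fixed $k$,
$$
\frac1{a_n^*}\Bigl(\sum_{j=n-k+1}^nY_{j:n}-kb_n^*\Bigr)\convd\sum_{j=1}^k\frac{\Gamma_j^{-\gamma}-1}{\gamma}.
$$
\end{cor}

\subsection{Remarks}
\begin{remark}
For the sums in \cite{Kulik} the normalization involves $\beta$ and the tails of both $X$ and $Y$. In Corollary \ref{cor-sums} it involves only the tail of $Y$.
\end{remark}

\begin{remark}
Some restriction on ties is needed for the formula for $\theta$. For subexponential innovations and summable positive coefficients, the extremal index is the reciprocal of the multiplicity of $c_+$ \cite{DR88}. Without (C1) and (C2), Theorem \ref{thm-local} still shows that $(M_n-b_n)/a_n$ is tight under the i.i.d. normalization, and that all its subsequential limits lie between two shifts of $\Lambda$. We do not decide whether the equivalence in Theorem \ref{thm-gumbel} persists in that case.
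\end{remark}

\begin{remark}
The sufficiency in Theorem \ref{thm-frechet} is the familiar principle of a single large jump. What we add is the necessity, and the absence of a balance condition between the two tails. The criterion is stated for $F_V$ rather than $F$ because regular variation of a weighted sum need not pass to its summands \cite{JMRS}.
\end{remark}

\begin{remark}
Proposition \ref{prop-anti} is related to Nazarov's Gaussian inequality \cite{Nazarov}. O'Donnell, Servedio and Tan \cite{OST}, building on Kane \cite{Kane}, proved a Littlewood--Offord theorem for polytopes, in which the variables are random signs and all, or a fixed fraction, of the coefficients of each form are large. A Nazarov-type bound for sums of small bounded summands appears in \cite{CCKK}. In our application each form has a vanishing fraction of large coefficients, and some of its summands are much larger than the interval considered. Proposition \ref{prop-anti} allows both.
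\end{remark}

\section{Proofs}
After rescaling the innovations and the coefficients, we may assume that $P(\epsilon\ge1)>0$. Fix $k_0$ such that $c_k>0$ for $k\ge k_0$. Write
$$
H_{i,m}=\sum_{k<m}c_k\epsilon_{i-k},\qquad T_{i,m}=\sum_{k\ge m}c_k\epsilon_{i-k},\qquad \sigma_m=\Bigl(\sum_{k\ge m}|c_k|^p\Bigr)^{1/p}.
$$

\subsection{Anti-concentration and truncation}
Since $\epsilon$ is non-degenerate, there are $e_0\in\R$ and $w,q>0$ such that $P(\epsilon\le e_0)\ge q$ and $P(\epsilon\ge e_0+w)\ge q$.

\begin{prop}\label{prop-anti}
Let $Z_i=z_i+\sum_ja_{ij}\epsilon_j$, $1\le i\le n$, where $z_i\in\R$ and $\sum_j|a_{ij}|^p<\infty$. Let $h>0$, and suppose that for each $i$ at least $K\ge1$ of the coefficients satisfy $|a_{ij}|\ge h$. Then
$$
\sup_xP\Bigl(x-wh<\max_{i\le n}Z_i\le x\Bigr)\le\frac{11}{q^2}\sqrt{\frac{\log 2n}{K}} .
$$
\end{prop}

\begin{proof}
Suppose first that each form has at most $2K$ such coefficients. Let $M=\max_iZ_i$, let $I$ be the smallest index at which the maximum is attained, and let $A=\{x-wh<M\le x\}$. Put
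$$
\psi(a)={\rm sgn}(a)1_{\{|a|\ge h\}},\qquad D_j=1_{\{M>x\}}\psi(a_{Ij}),\qquad \chi(y)=1_{\{y>e_0\}}-P(\epsilon>e_0).
$$

We claim that $D_j$ is a non-decreasing function of $\epsilon_j$ when the other innovations are fixed. Increase $\epsilon_j$ by $t>0$ and mark the new values with a prime. Then
$$
a_{Ij}t\le M'-M\le a_{I'j}t .
$$
Hence $a_{Ij}\le a_{I'j}$, which proves the claim if $M$ and $M'$ are on the same side of $x$. If $M\le x<M'$, then $a_{I'j}>0$ and $D_j'\ge0=D_j$. If $M'\le x<M$, then $a_{Ij}<0$ and $D_j\le0=D_j'$.

Now let the prime refer to replacing $\epsilon_j$ by an independent copy $\epsilon_j'$. We have
\begin{equation}\label{cov}
\E[\chi(\epsilon_j)D_j]=\tfrac12\E\bigl[(\chi(\epsilon_j')-\chi(\epsilon_j))(D_j'-D_j)\bigr],
\end{equation}
and the integrand on the right is non-negative. Call $j$ \emph{free} for $i$ if either $a_{ij}\ge h$ and $\epsilon_j\le e_0$, or $a_{ij}\le-h$ and $\epsilon_j\ge e_0+w$. Let $N_i$ be the number of indices that are free for $i$. Suppose that $A$ occurs and $j$ is free for $I$. With conditional probability at least $q$, the copy $\epsilon_j'$ falls on the opposite side of the interval $(e_0,e_0+w)$. Then $M'\ge M+wh>x$, and $\psi(a_{I'j})=\psi(a_{Ij})$ because $a_{Ij}$ is monotone in $\epsilon_j$. So the integrand in (\ref{cov}) equals $1$. Summing over the finitely many relevant $j$ gives
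$$
\frac q2\E[1_AN_I]\le\E\sum_j\chi(\epsilon_j)D_j\le\E\max_{i\le n}\Bigl|\sum_j\psi(a_{ij})\chi(\epsilon_j)\Bigr|\le\sqrt{K\log2n}.
$$
The last step is the maximal inequality for sub-Gaussian variables: each sum has at most $2K$ independent centered terms with ranges of length $1$. For the same reason $\E\max_i|N_i-\E N_i|\le\sqrt{K\log2n}$. Since $\E N_i\ge qK$, we get
$$
qKP(A)\le(1+2/q)\sqrt{K\log2n},
$$
and so $P(A)\le3q^{-2}\sqrt{(\log2n)/K}$.

In general, divide the forms into classes, the $l$th class consisting of those whose number of large coefficients is in $[2^lK,2^{l+1}K)$. The overall maximum equals the maximum over one of the classes, and $3\sum_{l\ge0}2^{-l/2}<11$.
\end{proof}

Apply the proposition to $X_1,\ldots,X_n$, with $K=\#\{k:|c_k|\ge h\}$. Letting $h\to0$ shows that $M_n$ has a continuous distribution for each $n$. In particular $F$ is continuous. Taking $h=3n^{-\eta}/w$, for which $K\ge n^{\eta/(2\beta)}$ when $n$ is large, shows that
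\begin{equation}\label{anti}
\max_{\emptyset\ne S\subset\{1,\ldots,n\}}\ \sup_xP\Bigl(\bigl|\max_{i\in S}X_i-x\bigr|\le n^{-\eta}\Bigr)\to0\qquad\mbox{for every }\eta>0 .
\end{equation}

We also need a form of the Fuk--Nagaev inequality (cf. \cite{Nagaev}). If $W_k$ are independent and centered, and $A=\sum_k\E|W_k|^p<\infty$, then
\begin{equation}\label{FN}
P\Bigl(\sum_kW_k>x,\ \sup_kW_k\le y\Bigr)\le e\,(A/y^p)^{x/(2y)},\qquad x,y>0 .
\end{equation}
To see this, assume that $0<A<y^p$ and define $t>0$ by $e^{2t}=y^p/A$. The bounds $e^z\le1+z+e^t|z|^p$ for $z\le t$, and $t^p\le e^t$, give $\prod_k\E\exp(t\min(W_k,y)/y)\le e$. Markov's inequality yields (\ref{FN}). In particular, for every $R>0$,
\begin{equation}\label{FN2}
P(T_{0,m}>x)\le\sum_{k\ge m}P(c_k\epsilon>x/R)+C_Rx^{-pR/2}.
\end{equation}

\begin{lem}\label{lem-trunc}
There are $\nu\in(0,1)$ and $\eta>0$ such that, with $m_n=\lceil n^\nu\rceil$,
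$$
P\Bigl(\max_{1\le i\le n}|T_{i,m_n}|>n^{-\eta}\Bigr)\to0 .
$$
\end{lem}

\begin{proof}
Choose $\beta'\in(1/p,\beta)$ and $\nu<1$ with $\kappa=\nu p\beta'-1>0$. Write $m=m_n$ and $y=n^{-\kappa/(2p)}$. The innovation $\epsilon_l$, $l\le n-m$, enters $T_{1,m},\ldots,T_{n,m}$ with coefficients of modulus at most $C\max(m,1-l)^{-\beta'}$. So the probability that some term of one of these series exceeds $y$ in modulus is at most
$$
Cy^{-p}\Bigl(nm^{-p\beta'}+\sum_{k>m}k^{-p\beta'}\Bigr)\le Cn^{-\kappa/2}.
$$
Also $\sigma_m^p/y^p\le Cn^{-\kappa/2}$. Applying (\ref{FN}) to $\pm T_{i,m}$, we obtain
$$
P\Bigl(\max_{i\le n}|T_{i,m}|>Ry\Bigr)\le Cn^{-\kappa/2}+C_Rn^{1-\kappa R/4}.
$$
Take $R>4/\kappa$ and $\eta<\kappa/(2p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-types}}
By stationarity, the probabilities $P(M_{i-1}\le x<X_i)$ are non-increasing in $i$. Their sum is at most $1$, so the $i$th is at most $1/i$. Hence
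\begin{equation}\label{gap}
0\le P(M_l\le x)-P(M_{l+d}\le x)\le d/l,\qquad l,d\ge1 .
\end{equation}
Fix $k$ and let $m=m_{kn}=o(n)$. Divide $\{1,\ldots,kn\}$ into $k$ blocks of length $n$, and delete the last $m$ indices from each. By (\ref{gap}), this changes the distribution functions of the overall maximum and of each block maximum by $o(1)$, uniformly in $x$. By Lemma \ref{lem-trunc} and (\ref{anti}), the same is true of replacing each $X_i$ by $H_{i,m}$. After these two changes the blocks are i.i.d. Therefore
\begin{equation}\label{blocks}
\sup_x\bigl|P(M_{kn}\le x)-P(M_n\le x)^k\bigr|\to0 .
\end{equation}

From here the construction of $G$ is that of O'Brien and Jakubowski (see \cite{DJL}). Let $v_N$ be the smallest solution of $P(M_N\le v_N)=e^{-1}$. Then $v_N<x_F$, and $v_N\uparrow x_F$ by ergodicity. By (\ref{gap}) and (\ref{blocks}), $P(M_{l[N/k]}\le v_N)\to e^{-l/k}$ for all $k,l\ge1$. By monotonicity,
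\begin{equation}\label{levels}
P(M_n\le v_N)\to e^{-t}\quad\mbox{whenever } N\to\infty \mbox{ and } n/N\to t\in[0,\infty].
\end{equation}
Let $G$ be $0$ below $v_1$, $e^{-1/N}$ on $[v_N,v_{N+1})$, and $1$ on $[x_F,\infty)$. To check (\ref{phantom}) along a sequence $x_n$, we may pass to subsequences. If $x_n\ge x_F$, both terms equal $1$. If $\sup_nx_n<x_F$, both tend to $0$. Otherwise we may assume that $x_n\in[v_N,v_{N+1})$, where $N\to\infty$ and $n/N\to t$. Then both terms tend to $e^{-t}$, by (\ref{levels}).

By (\ref{phantom}) and the classical extremal types theorem, any law that attracts $M_n$ is of Fr\'echet, Gumbel or Weibull type. In the Weibull case $a_n$ would be regularly varying with a negative index. Then $P(|M_n-b_n|\le n^{-\eta})\to1$ for some $\eta>0$, contrary to (\ref{anti}). \qed

\medskip
We record two consequences. Put $\vartheta(u)=-\log G(u)/\bF(u)$, so that $\vartheta(u)\sim\bG(u)/\bF(u)$ as $u\uparrow x_F$. For fixed $\tau>0$ and $n=[\tau/\bF(u)]$, (\ref{phantom}) gives
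\begin{equation}\label{vartheta}
P(M_n>u)=1-e^{-\tau\vartheta(u)}+o(1),\qquad u\uparrow x_F .
\end{equation}
Let $\mathcal K$ consist of one index with $c_k=c_+$ and, if $c_->0$, one index with $c_k=-c_-$.

\begin{lem}\label{lem-sandwich}
We have $\bG(u)\le C\bF(u)$ for $u$ close to $x_F$, and $\bF_V(x)\le C\bG(x)$ for large $x$.
\end{lem}

\begin{proof}
The first bound follows from (\ref{vartheta}) with $\tau=1/2$, since $P(M_n>u)\le\tau$. For the second, it is enough to bound $\pi=P(c_k\epsilon>x)$ for each $k\in\mathcal K$, and we may assume that $\pi>0$ for all $x$. Let $n=\lceil1/\pi\rceil$, and let $N$ count the indices $1\le i\le n$ such that $c_k\epsilon_{i-k}>x$ and $X_i-c_k\epsilon_{i-k}\ge0$. These two events are independent, and the second has a fixed positive probability. So $\E N\ge c$, while $\E N^2\le n\pi+(n\pi)^2\le6$. Thus $P(M_n>x)\ge(\E N)^2/\E N^2\ge c$. By (\ref{phantom}), $n\bG(x)\ge1-G^n(x)\ge c$ for large $x$, and so $\pi\le C\bG(x)$.
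\end{proof}

\subsection{Proof of Theorem \ref{thm-frechet}}
Let $F_0$ be either $G$ or $F_V$, and assume that $\bF_0$ is regularly varying with index $-\alpha$. Choose $b_n$ with $n\bF_0(b_n)\to1$ and let $V_n^*=\max_{1\le i\le n}V_i$. We show that
\begin{equation}\label{onejump}
(M_n-V_n^*)/b_n\convp0 .
\end{equation}
One of $M_n/b_n$ and $V_n^*/b_n$ converges to $\Phi_\alpha$ by assumption, so (\ref{onejump}) implies that both do. With Gnedenko's theorem, this proves both directions.

By Lemma \ref{lem-sandwich}, $\bF_V\le C\bF_0$ and $\bF_0(x)=O(x^{-p})$. Hence $\alpha\ge p>1/\beta$. Fix $\delta>0$, $\alpha'\in(1/\beta,\alpha)$ and $R>2\alpha/p$. For $k\ge k_0$ and large $y$, Potter's bounds give $P(c_k\epsilon>y)\le\bF_V(c_+y/c_k)\le Cc_k^{\alpha'}\bF_0(y)$. So, by (\ref{FN2}), for $m\ge k_0$,
\begin{equation}\label{frechet-tail}
\limsup_{n\to\infty}P\Bigl(\max_{1\le i\le n}T_{i,m}>\delta b_n\Bigr)\le C(R/\delta)^{\alpha}\sum_{k\ge m}c_k^{\alpha'},
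\end{equation}
which tends to $0$ as $m\to\infty$.

Fix $m>\max\mathcal K$. Call $l\in(1-m,n]$ \emph{large} if $V_l>\delta b_n/m$, an event of probability $O(1/n)$. With probability tending to $1$, all large indices are in $[1,n-m]$ and are at least $m$ apart. On this event
$$
\max_{1\le i\le n}H_{i,m}\le\max_{1\le i\le n}(V_i+\cdots+V_{i-m+1})\le V_n^*+\delta b_n .
$$
Together with (\ref{frechet-tail}), this gives $P(M_n>V_n^*+2\delta b_n)\to0$.

For the other side, $X_{l+k}-c_k\epsilon_l$ is independent of $V_l$. So, with probability tending to $1$, it is at least $-\delta b_n$ for all large $l$ and all $k\in\mathcal K$, and also $X_1\ge-\delta b_n$. If $V_n^*>\delta b_n$, then $V_n^*=c_k\epsilon_l$ for a large $l$ and some $k\in\mathcal K$, so that $M_n\ge X_{l+k}\ge V_n^*-\delta b_n$. If $V_n^*\le\delta b_n$, then $M_n\ge X_1\ge V_n^*-2\delta b_n$. This proves (\ref{onejump}). \qed

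\subsection{Joint exceedances}
In this subsection we assume that $V$ has moments of all orders. Then so has $\epsilon_+$. By (\ref{FN}), so has $T_+$ for every sum
\begin{equation}\label{T}
T=\sum_kt_k\epsilon_k,\qquad t_k\ge0,\qquad \sigma=\Bigl(\sum_kt_k^p\Bigr)^{1/p}\in(0,\infty).
\end{equation}
Since $X_0\le\sum_{k<k_0}V_{-k}+T_{0,k_0}$, the same holds for $X_+$.

The next lemma is a weighted moment inequality of Rosenthal type. Let $\zeta,\zeta_1,\zeta_2,\ldots$ be independent of each other and of everything else, each with the law of $\epsilon$ given $\epsilon\ge1$. Let $S_r=\zeta_1+\cdots+\zeta_r$.

\begin{lem}\label{lem-weighted}
Let $T$ be as in {\rm(\ref{T})}. Let $g:\R\to[0,\infty)$ be convex, non-decreasing and of at most polynomial growth. For every integer $r\ge1$,
$$
\E[T_+^rg(T)]\le C_r\sigma^r\,\E[S_r^rg(T+\sigma S_r)],
$$
where $C_r$ depends only on $r$, $p$ and the law of $\epsilon$.
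\end{lem}

\begin{proof}
Let $r=1$. Put $g_*(x)=\E g(T+x)$, $g_k(x)=\E g(T-t_k\epsilon_k+x)$ and $\lambda_k=t_k/\sigma\le1$. The function $g_k$ is non-negative, convex and non-decreasing, and $g_k\le g_*$ by Jensen's inequality. Hence
\begin{align*}
g_k(t_ky)-g_k(0)&\le\lambda_k\bigl(g_k(\sigma y)-g_k(0)\bigr)\le\lambda_k^{p-1}g_*(\sigma y),&& y\ge0,\\
g_k(0)-g_k(t_ky)&\le\min(1,\lambda_k|y|)\,g_k(\sigma)\le(\lambda_k|y|)^{p-1}g_*(\sigma),&& y<0 .
\end{align*}
Since $\E\epsilon=0$ and $\zeta\ge1$, it follows that
\begin{align*}
\E[\epsilon_kg(T)]&=\E\bigl[\epsilon\,(g_k(t_k\epsilon)-g_k(0))\bigr]\\
&\le\lambda_k^{p-1}\bigl(\E[\epsilon_+g_*(\sigma\epsilon)]+g_*(\sigma)\E|\epsilon|^p\bigr)\le C\lambda_k^{p-1}\E[\zeta g_*(\sigma\zeta)].
\end{align*}
Multiply by $t_k$ and sum over $k$. This is allowed because the series for $T$ converges in $L^p$ and $g(T)$ has all moments. As $\sum_kt_k\lambda_k^{p-1}=\sigma$, we get $\E[Tg(T)]\le C\sigma\E[\zeta g_*(\sigma\zeta)]$. Also $\E[T_-g(T)]\le g(0)\E|T|\le C\sigma g_*(0)$, by the inequalities of von Bahr--Esseen and Jensen. Adding the two bounds proves the case $r=1$.

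For the induction step, apply the case $r=1$ to $x_+^rg(x)$, which satisfies the same assumptions as $g$. This gives
\begin{align*}
\E[T_+^{r+1}g(T)]&\le C\sigma\E\bigl[\zeta(T_++\sigma\zeta)^rg(T+\sigma\zeta)\bigr]\\
&\le C\sigma\E\bigl[\zeta T_+^rg(T+\sigma\zeta)\bigr]+C\sigma^{r+1}\E\bigl[\zeta^{r+1}g(T+\sigma\zeta)\bigr].
\end{align*}
In the first term, condition on $\zeta$ and use the induction hypothesis for $g(\cdot+\sigma\zeta)$. With $\zeta_{r+1}=\zeta$, both terms are at most $C\sigma^{r+1}\E[S_{r+1}^{r+1}g(T+\sigma S_{r+1})]$.
\end{proof}

The auxiliary variables $\zeta_i$ can be absorbed by $r$ innovations that carry larger coefficients.

\begin{lem}\label{lem-removal}
Let $T$ be as in {\rm(\ref{T})}, let $W$ be a random variable, and let $\epsilon_1',\ldots,\epsilon_r'$ be copies of $\epsilon$, all independent. Let $Z=W+T+\sum_{i=1}^rd_i\epsilon_i'$, where $\min_id_i\ge d\ge2\sigma$. Then, for all $u\in\R$ and $t,z>0$,
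$$
P(T>z,\ W+T>u)\le C_r\Bigl(\frac{\sigma}{dz}\Bigr)^r\,\frac{\E(Z-u+t)_+^{r+1}}{t},
$$
where $C_r$ depends only on $r$, $p$ and the law of $\epsilon$.
\end{lem}

\begin{proof}
Condition on $W$ and apply Lemma \ref{lem-weighted} with $g(x)=(W+x-u+t)_+$. With $D=W+T+\sigma S_r-u+t$, we get
$$
z^rt\,P(T>z,\ W+T>u)\le C_r\sigma^r\E[S_r^rD_+].
$$
Let $Z^*=W+T+\sum_id_i\zeta_i$. Then $Z^*-u+t\ge D+dS_r/2$, so $S_r^rD_+\le(2/d)^r(Z^*-u+t)_+^{r+1}$. Finally, $Z^*$ has the law of $Z$ conditioned on an event of probability $P(\epsilon\ge1)^r$.
\end{proof}

Fix $\rho$ with $0<2\rho<\beta-1/p$, fix an integer $r\ge3/\rho$, and put $s=r+1$. Define
$$
B_t(u)=t^{-s}\E(X-u+t)_+^s,\qquad B(u)=\inf_{t>0}B_t(u).
$$
Thus $B(u)\ge\bF(u)$ is an optimized Markov bound of the kind studied in \cite{Pinelis}.

\begin{prop}\label{prop-joint}
If $V$ has moments of all orders, then for all $u\in\R$ and $j\ge1$,
$$
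P(X_0>u,X_j>u)\le CB(u)\bigl(B(u)+j^{-2}\bigr).
$$
\end{prop}

\begin{proof}
The left side is at most $B(u)$, so we may assume that $j$ is large. Let $N=O(\log j)$ be the smallest integer with $(1-P(\epsilon\le0)^r)^N\le j^{-2}$. Divide $\{k_0,\ldots,k_0+rN-1\}$ into sets $A_1,\ldots,A_N$ of size $r$. For large $j$, all these indices satisfy $k<j$ and $c_k\ge j^{-\rho}$, while $\sigma_j\le j^{-2\rho}\le j^{-\rho}/2$.

Let $\mathcal E$ be the event that each $A_l$ contains some $k$ with $\epsilon_{j-k}>0$. Then $P(\mathcal E)\le j^{-2}$. Fix $t>0$. If $X_j>u$, then either $\mathcal E$ occurs, or $H_{j,j}>u-t/2$, or one of the events
$$
\mathcal E_l=\Bigl\{T_{j,j}>t/2,\ \ X_j-\sum_{k\in A_l}c_k\epsilon_{j-k}>u\Bigr\},\qquad l=1,\ldots,N,
$$
occurs. The first two events depend only on $\epsilon_1,\ldots,\epsilon_j$, so they are independent of $X_0$. Hence
$$
P(X_0>u,X_j>u)\le\bF(u)j^{-2}+\bF(u)P(H_{j,j}>u-t/2)+\sum_{l=1}^NP(\mathcal E_l).
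$$
By the inequalities of Markov and Jensen,
$$
P(H_{j,j}>u-t/2)\le(2/t)^s\E(H_{j,j}-u+t)_+^s\le2^sB_t(u).
$$
Lemma \ref{lem-removal}, with $Z=X_j$, $T=T_{j,j}$, $d=j^{-\rho}$ and $z=t/2$, gives $P(\mathcal E_l)\le Cj^{-\rho r}B_t(u)\le Cj^{-3}B_t(u)$. Sum over $l$ and take the infimum over $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}
We recall some standard facts (see \cite[Chapter 1]{Resnick} and \cite{DR88}). If $F_0\in MDA(\Lambda)$ has right endpoint $x_F$, then $\bF_0(u)\sim c\exp(-\int_{u_0}^udy/a(y))$ for a positive, absolutely continuous function $a$ with $a'(u)\to0$ as $u\uparrow x_F$. Here $a(u)=o(u)$ if $x_F=\infty$, and $a(u)=o(x_F-u)$ otherwise. For fixed $x\in\R$,
\begin{equation}\label{gamma}
\bF_0(u+xa(u))\sim e^{-x}\bF_0(u),\qquad a(u+xa(u))\sim a(u).
\end{equation}
For every $\mu>0$ and $u$ close to $x_F$ we have $a(u+y)\le a(u)+y/\mu$ when $0\le y<x_F-u$, and hence
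\begin{equation}\label{decay}
\bF_0(u+xa(u))\le C_\mu(1+x)^{-\mu}\bF_0(u),\qquad x\ge0 .
\end{equation}

Let $F_0$ be one of $F$ and $G$ that belongs to $MDA(\Lambda)$. Its tail decays faster than any power. By Lemma \ref{lem-sandwich}, $V$ has all moments, so the previous subsection applies.

\subsubsection{Levels at which the tail is regular}
We claim that for every $A\ge1$ there is $C_A$ such that, for $u$ close to $x_F$,
\begin{equation}\label{good}
B(u)\le A\bF(u)\quad\mbox{implies}\quad\bF(u)\le C_A\bG(u).
\end{equation}
Let $n=[1/\bF(u)]$ and $N=\sum_{i=1}^n1_{\{X_i>u\}}$. Then $\E N\ge1/2$. If $B(u)\le A\bF(u)$, Proposition \ref{prop-joint} gives $\E N^2\le CA^2$. So $P(M_n>u)\ge cA^{-2}$, and (\ref{good}) follows from (\ref{vartheta}).

\subsubsection{Comparison of the tails}
We next show that $\bF\asymp\bF_0$. Only the case $F_0=G$ needs an argument, and by Lemma \ref{lem-sandwich} it is enough to prove $\bF\le C\bG$. No regularity of $F$ is known yet, so we look for a suitable level at which to apply (\ref{good}).

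Let $v=u-a(u)$. The function $x\mapsto(x-v)^{s+1}\bF(x)$ on $[v,\infty)$ is continuous and positive at $u$. It tends to $0$ at infinity, since $X_+$ has all moments. Let it attain its maximum at $x^*=v+2t$, where $t>0$ and $x^*<x_F$. Then
$$
\bF(x^*-t+ty)\le\Bigl(\frac2{1+y}\Bigr)^{s+1}\bF(x^*),\qquad y\ge0,
$$
and therefore
$$
B(x^*)\le B_t(x^*)=\int_0^\infty sy^{s-1}\bF(x^*-t+ty)\,dy\le2^{s+1}\bF(x^*).
$$
Since $x^*>v\to x_F$, (\ref{good}) gives $\bF(x^*)\le C\bG(x^*)$. Using the maximality of $x^*$, then (\ref{decay}) at $v$, and then (\ref{gamma}), we obtain
$$
a(u)^{s+1}\bF(u)\le(2t)^{s+1}\bF(x^*)\le C(2t)^{s+1}\bG(v+2t)\le Ca(v)^{s+1}\bG(v)\le Ca(u)^{s+1}\bG(u).
$$

Thus $\bF\asymp\bF_0$ in both cases, and (\ref{decay}) holds with $\bF$ in place of $\bF_0$. Integrating it and using (\ref{gamma}), we find that for fixed $A,l\ge1$,
\begin{equation}\label{moments}
\E(X-u+Aa(u))_+^l\le C_{A,l}\,a(u)^l\bF(u).
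\end{equation}
In particular $B(u)\le C\bF(u)$ for all $u$ close to $x_F$. Now (\ref{good}) and Lemma \ref{lem-sandwich} give $\bG\asymp\bF$, and Proposition \ref{prop-joint} gives (\ref{comparison}).

\subsubsection{The ratio of the tails}
We follow O'Brien \cite{OBrien}. Let $n=[\tau/\bF(u)]$. Decomposing according to the last exceedance of $u$, we have
$$
P(M_n>u)=\bF(u)\sum_{l=0}^{n-1}\theta_l(u),\qquad\theta_0(u)=1 .
$$
For $m\le l<n$, (\ref{comparison}) gives
$$
0\le\theta_m(u)-\theta_l(u)\le\sum_{m<j\le l}P(X_j>u\mid X_0>u)\le C(\tau+1/m).
$$
By (\ref{vartheta}),
$$
\limsup_{u\uparrow x_F}\Bigl|\frac{1-e^{-\tau\vartheta(u)}}{\tau}-\theta_m(u)\Bigr|\le C(\tau+1/m).
$$
Since $\vartheta$ is bounded near $x_F$, letting $\tau\to0$ proves (\ref{runs}). \qed

\subsection{Proof of Theorem \ref{thm-gumbel}}
Assume that $F$ or $G$ belongs to $MDA(\Lambda)$, and keep the notation of the previous proof. It is enough to show that
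\begin{equation}\label{goal}
\theta_m(u)\to\theta\quad\mbox{as }u\uparrow x_F,\mbox{ for every }m\ge1 .
\end{equation}
Indeed, (\ref{runs}) then gives $\bG\sim\theta\bF$. As $\theta>0$, both $F$ and $G$ belong to $MDA(\Lambda)$, and $G^n(a_nx+b_n)\to\exp(-\theta e^{-x})$.

By passing to subsequences, we may let $u\uparrow x_F$ along a sequence on which $a=a(u)$ either tends to $0$ or is bounded away from $0$. Put $\xi_k=\epsilon_{-k}$, and $c_k=0$ for $k<0$. Then
$$
X_j=\sum_{k\in\Z}c_{k+j}\xi_k .
$$

\subsubsection{First case: $a$ tends to zero}
By (\ref{decay}), $\bF(u+\delta)=o(\bF(u))$ for every $\delta>0$. Let $k\ge0$, and let $y<y'$ both be smaller than the right endpoint of $c_k\epsilon$. Then
\begin{equation}\label{saturate}
P(X_0>u,\ c_k\xi_k\le y)\le P(X_0-c_k\xi_k>u-y)\le\frac{\bF(u+y'-y)}{P(c_k\epsilon>y')}=o(\bF(u)).
\end{equation}
So an exceedance pushes each fixed innovation to an end of its support.

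Suppose that some coefficient is negative, and let $c_k$ be the last such one. By (C1), $c_{k+j}>0$ for $j\ge1$. By (\ref{saturate}) with $y=0$, and stationarity,
$$
P(X_0>u,X_j>u)\le P(X_0>u,\xi_k\ge0)+P(X_j>u,\xi_k\le0)=o(\bF(u)).
$$
This gives (\ref{goal}) with $\theta=1$.

Suppose now that all coefficients are positive. Let $j\ge1$ and $y<x_\epsilon$. Since $\epsilon_1$ is independent of $X_0$,
$$
P(X_0>u,X_j>u,\epsilon_1<x_\epsilon)\le\bF(u)P(y<\epsilon<x_\epsilon)+P(X_j>u,\epsilon_1\le y).
$$
Using (\ref{saturate}) and letting $y\uparrow x_\epsilon$, we see that the left side is $o(\bF(u))$. Hence $\liminf\theta_m(u)\ge\theta$, which is enough if $\theta=1$.

If $\theta<1$, then for each $k\ge0$,
$$
P(X_0>u,\ y<\xi_k<x_\epsilon)\le\frac{P(y<\epsilon<x_\epsilon)}{P(\epsilon=x_\epsilon)}\,\bF(u).
$$
With (\ref{saturate}), this gives $P(\xi_k=x_\epsilon\mid X_0>u)\to1$. On the event $\{\epsilon_1=x_\epsilon\}$,
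$$
X_1-X_0=\sum_{k\ge0}(c_k-c_{k+1})(x_\epsilon-\xi_k).
$$
By (C2), only a fixed finite set of these terms can be negative, and they vanish with conditional probability tending to $1$. So $\liminf P(X_1>u\mid X_0>u)\ge1-\theta$, and (\ref{goal}) follows.

\subsubsection{Second case: $a$ is bounded away from zero}
Here $x_F=\infty$ and $a=o(u)$. Let $c_{k_1}$ be the first positive coefficient. Fix $J>\max(k_0,k_1)$ such that $2\sigma_J\le c_{k_1}$. We first show that, for every $A>0$,
\begin{equation}\label{onelarge}
P\Bigl(X_0>u,\ \max_{0\le k<J}c_k\xi_k\le Aa\Bigr)=o(\bF(u)).
\end{equation}
For large $u$, this event implies that $T_{0,J}>u/2$ and $X_0-c_{k_1}\xi_{k_1}>u-Aa$. Apply Lemma \ref{lem-removal} at the level $u-Aa$, with $r=1$, $Z=X_0$, $z=u/2$ and $t=a$. By (\ref{moments}), the probability is at most
$$
\frac{C}{ua}\E(X-u+(A+1)a)_+^2\le C\frac au\bF(u),
$$
which proves (\ref{onelarge}).

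If $\theta<1$, the variables $c_k\xi_k$ are bounded above, and (\ref{onelarge}) is impossible for large $A$. So $\theta=1$ in the present case, and we must show that $P(X_0>u,X_j>u)=o(\bF(u))$ for each $j\ge1$. Suppose instead that this probability is at least $\delta\bF(u)$ along a subsequence, with $\delta>0$. Let $\tilde P_u$ be the conditional law given $\{X_0>u,X_j>u\}$. It is at most $\delta^{-1}$ times the conditional law given either exceedance alone. Below, ``tight'' means tight under the laws $\tilde P_u$ along the subsequence. We use two facts.
\begin{itemize}
\item[(i)] If $c_k\le0$ or $c_{k+j}\le0$, then $(\xi_k)_+/a$ is tight. If $c_k\ge0$ or $c_{k+j}\ge0$, then $(\xi_k)_-/a$ is tight.
\item[(ii)] If $c_k>c_l$ or $c_{k+j}>c_{l+j}$, then $(\xi_l-\xi_k)_+/a$ is tight.
\end{itemize}
For (i), if $c_k\le0$, then $P(X_0>u\mid\xi_k)$ is non-increasing in $\xi_k$. Hence $P(\xi_k>y\mid X_0>u)\le P(\epsilon>y)$, which suffices because $a$ is bounded away from $0$. The other three cases are alike. For (ii), suppose that $c_k>c_l$. Exchanging $\xi_k$ and $\xi_l$ preserves the joint law and adds $(c_k-c_l)(\xi_l-\xi_k)$ to $X_0$. So, by (\ref{decay}),
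$$
P(X_0>u,\ \xi_l-\xi_k>Aa)\le\bF(u+(c_k-c_l)Aa)\le\frac{C\bF(u)}{(c_k-c_l)A}.
$$
If $c_{k+j}>c_{l+j}$, use $X_j$ in place of $X_0$.

Call a set $S\subset\Z$ \emph{upper} if $l\in S$ and $c_k>c_l$ imply $k\in S$. Let $U$ be the set of $k$ for which $(\xi_k)_+/a$ is not tight. By (ii), both $U$ and $U+j$ are upper sets. By (i), $k_1-j\notin U$, that is, $k_1\notin U+j$. So $U+j$ is contained in the finite set $\Pi=\{k:c_k\ge c_{k_1}\}$. An upper set that is not contained in $\Pi$ strictly contains $\Pi$. Since $U$ has as many elements as $U+j$, it follows that $U\subset\Pi$ too. By (C1), the coefficients indexed by $\Pi$ are distinct, so $\Pi$ has only one upper subset of each size. Hence $U=U+j$. As $U$ is finite, it is empty.

Similarly, let $L$ be the set of $k$ for which $(\xi_k)_-/a$ is not tight. By (i), both $L$ and $L+j$ lie in the finite set $\{k:c_k<0\}$. By (ii), each of them contains, along with any index, all indices with a smaller coefficient. By (C1), $L=L+j$, so $L$ is empty.

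Thus $\xi_k/a$ is tight for every $k$. For large $A$, the event in (\ref{onelarge}) then has $\tilde P_u$-probability at least $1/2$, and so has probability at least $\delta\bF(u)/2$. This contradicts (\ref{onelarge}), and (\ref{goal}) is proved. \qed

\subsection{Proofs of the corollaries}
\subsubsection{Corollary \ref{cor-examples}}
\emph{Cases {\rm(a)} and {\rm(b)}.} In case (a), $X$ has a log-concave density, so its hazard rate is non-decreasing. If the hazard rate is bounded, it has a positive finite limit and $F\in MDA(\Lambda)$. Otherwise, and also in case (b), $\E e^{\lambda X}<\infty$ for all $\lambda>0$, and we use exponential tilting.

Let $P_\lambda$ have density proportional to $e^{\lambda X_0}$. Under $P_\lambda$ the variables $\epsilon_{-k}$ are independent, with laws tilted by $\lambda c_k$. The mean $u_\lambda=\E_\lambda X_0$ increases continuously to $x_F$. Put $Z_\lambda=\lambda(X_0-u_\lambda)$. We show below that $Z_\lambda$ has a density $f_\lambda$ under $P_\lambda$ such that, as $\lambda\to\infty$,
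\begin{equation}\label{flat}
f_\lambda(y)/f_\lambda(0)\to1\quad\mbox{for each }y,\qquad\sup_yf_\lambda(y)/f_\lambda(0)=O(1).
\end{equation}
As a function of $x$, $\bF(u_\lambda+x/\lambda)$ is proportional to $\int_x^\infty e^{-y}f_\lambda(y)\,dy$. So (\ref{flat}) gives $\bF(u_\lambda+x/\lambda)\sim e^{-x}\bF(u_\lambda)$, which means that $F\in MDA(\Lambda)$.

The function $N(\lambda)=\sum_k\min(1,\lambda^2c_k^2)$ is regularly varying with index $1/\beta$. For each $t_0>0$, Karamata's theorem gives
$$
\sum_{k:\,|\lambda c_k|\le t_0}\lambda^2c_k^2\asymp N(\lambda).
$$
Small tilts of $\epsilon$ have variances bounded away from $0$. Hence the variance $s_\lambda^2$ of $Z_\lambda$ satisfies $s_\lambda^2\ge cN(\lambda)\to\infty$.

In case (a), $Z_\lambda/s_\lambda$ has a log-concave density with mean $0$ and variance $1$. Such densities are bounded above by an absolute constant, and bounded below by a positive absolute constant on a fixed neighborhood of $0$ \cite[Section 5]{LV}. By concavity, their logarithms are uniformly Lipschitz near $0$. This gives (\ref{flat}).

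In case (b), the law of $\epsilon$ tilted by $t$ concentrates on one point exponentially fast as $t\to\pm\infty$. So the second and third absolute central moments of $t\epsilon$ under this law are at most $C\min(1,t^2)$. Thus $s_\lambda^2\asymp N(\lambda)$, and $Z_\lambda/s_\lambda$ is asymptotically standard normal by Lyapunov's theorem. If $t_0$ is small and $|\lambda c_k|\max(1,|y|)\le t_0$, then the $k$th factor of $|\E_\lambda e^{iyZ_\lambda}|$ is at most $\exp(-c(y\lambda c_k)^2)$. Consequently
$$
|\E_\lambda e^{iyZ_\lambda}|\le\begin{cases}\exp(-cy^2N(\lambda)),&|y|\le1,\\ \exp(-cN(\lambda|y|)),&|y|>1.\end{cases}
$$
By Fourier inversion, $Z_\lambda/s_\lambda$ has a density that converges uniformly to the standard normal density. This gives (\ref{flat}).

\medskip
\emph{Case {\rm(c)}.} Here $V=c_+\epsilon_+$ is subexponential and $F_V\in MDA(\Lambda)$. Let $a$ be the function in (\ref{gamma}) for $F_V$. Fix $m$ with $2\sigma_m\le c_+$. For $N\ge m$ put
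$$
T=\sum_{k=m}^Nc_k\epsilon_{-k},\qquad D=\sup_{x\in\R}\frac{P(T>x)}{\bF_V(x)} .
$$
By subexponentiality, $D<\infty$ and
$$
P(T+c_+\epsilon_1>x)\le DP(V_1+V_2>x)\le CD\bF_V(x).
$$
Apply Lemma \ref{lem-removal} with $W=0$, $r=1$, $d_1=d=c_+$, $z=u$ and $t=a(u)$. By (\ref{gamma}) and (\ref{decay}) for $F_V$,
$$
P(T>u)\le CD\,\frac{a(u)}u\,\bF_V(u),\qquad u\ge u_1,
$$
with $C$ and $u_1$ independent of $N$. Increase $u_1$ so that $Ca(u)/u\le1/2$ for $u\ge u_1$. Then $D\le\max(D/2,1/\bF_V(u_1))$, so $D$ is bounded uniformly in $N$. Letting $N\to\infty$ gives $P(T_{0,m}>u)=o(\bF_V(u))$.

By (C1), exactly one term of $H_{0,m}$ has the coefficient $c_+$. By rapid variation, the other terms have tails $o(\bF_V)$. Adding an independent variable with a negligible tail does not change a subexponential tail asymptotically \cite[Chapter 3]{FKZ}. Hence $\bF\sim\bF_V$. \qed

\subsubsection{Corollary \ref{cor-sums}}
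Let $f\ge0$ be bounded and Lipschitz, and let it vanish on $(-\infty,x_0]$. Put $f_i=f((X_i-b_n)/a_n)$ and $u_n=a_nx_0+b_n$. Then
$$
n\E(1-e^{-f_1})\to I_f=\int(1-e^{-f(x)})e^{-x}dx .
$$
Since $a_n$ is slowly varying, $n^{-\eta}=o(a_n)$. The number of $i\le n$ with $X_i>u_n-a_n$ is $O_P(1)$. So, by Lemma \ref{lem-trunc}, replacing each $X_i$ by $H_{i,m_n}$ changes the $f_i$ by amounts whose absolute values have sum $o_P(1)$. Deleting a fixed set of $o(n)$ indices also changes $\sum_if_i$ by $o_P(1)$. As in the proof of (\ref{blocks}), for fixed $k$ and $l=[n/k]$,
$$
\E\exp\Bigl(-\sum_{i=1}^nf_i\Bigr)=\Bigl(\E\exp\Bigl(-\sum_{i=1}^lf_i\Bigr)\Bigr)^k+o(1).
$$
By Bonferroni's inequalities,
$$
\Bigl|1-\E\exp\Bigl(-\sum_{i=1}^lf_i\Bigr)-l\,\E(1-e^{-f_1})\Bigr|\le l\sum_{j=1}^lP(X_0>u_n,X_j>u_n).
$$
By (\ref{comparison}) and (\ref{goal}) with $\theta=1$, the upper limit of the right side is at most $C/k^2$. Letting $n\to\infty$ and then $k\to\infty$, we get $\E\exp(-\sum_{i\le n}f_i)\to e^{-I_f}$. This is the Poisson convergence.

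It follows that the $k$ smallest of the values $n\bF(X_i)$, $i\le n$, converge jointly in distribution to $(\Gamma_1,\ldots,\Gamma_k)$. The convergence in (\ref{quantile}) is locally uniform, by monotonicity. The statement about sums now follows from the continuous mapping theorem. \qed

\end{document}
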